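\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lay}{^{(l)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bT}{\mathbf{\Theta}}
\newcommand{\uhat}{\widehat{\mathbf{U}}}
\newcommand{\vhat}{\widehat{\mathbf{V}}}
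\newcommand{\xhat}{\widehat{\mathbf{X}}}
\newcommand{\yhat}{\widehat{\mathbf{Y}}}
\newcommand{\Lhat}{\widehat{\Lambda}}
\newcommand{\ycal}{\widehat{\mathcal{Y}}}
\newcommand{\ncal}{\mathcal{N}}
\newcommand{\zhat}{\widehat{z}}

\title{A Short Proof of the Misclustering Bound for Joint Spectral Clustering\\ in Multilayer Degree-Corrected Stochastic Blockmodels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the multilayer degree-corrected stochastic blockmodel, several networks have the same communities but their own degree parameters and connectivity matrices. Agterberg, Lubberts and Arroyo proposed a two-stage spectral algorithm for this model and bounded its expected misclustering error, using leave-one-out arguments and an asymptotic expansion of each stage. We give a short, self-contained proof of their theorem. It consists of one count of walks and two deterministic lemmas, and its only outside tools are Markov's inequality and basic linear algebra. The argument also proves more. Under a weaker signal condition, and with no restriction on the number of layers, every vertex is classified correctly except on an event whose probability is exponentially small in the number of layers.
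\end{abstract}

\section{Introduction}

Community detection asks for a partition of the vertices of a network into groups that connect in similar ways. Its standard statistical model is the stochastic blockmodel \citep{HLL}, and the degree-corrected version \citep{KN} lets vertices of one group differ in popularity. When several networks, or \emph{layers}, are observed on one vertex set, it is natural to hold the communities fixed and let all other parameters vary between layers.

For this model \citet{ALA}, henceforth ALA, introduced the degree-corrected multiple adjacency spectral embedding (DC-MASE). Their main result, Theorem 3.1 of their paper, bounds its expected misclustering error by an exponential term plus $O(n^{-10})$. The proof takes up most of five appendices. It expands the normalized embedding of each layer by leave-one-out and Taylor arguments, proves a $\sin\Theta$ bound and a second expansion for the joint embedding, and finishes with Bernstein's inequality.

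This paper shows that none of these steps is needed for the theorem. Our contributions are the following.
\begin{itemize}
\item We prove the theorem of ALA under its original assumptions, including growing numbers of communities, indefinite connectivity matrices and severe degree heterogeneity. We use no lemma from their paper, no eigenvector perturbation theorem and no matrix concentration inequality.
\item We isolate the randomness of each layer in one elementary estimate, which controls the spectral norm of the noise and the row-wise action of all its powers.
\item With a few more lines we remove the $O(n^{-10})$ term and the bound on the number of layers, obtaining an exponential bound on the probability of making any error.
\end{itemize}

After reviewing earlier work and fixing notation, we recall the model and the algorithm in Section~\ref{sec:model}. Section~\ref{sec:main} states the results and outlines the argument, and Section~\ref{sec:disc} discusses its scope. Complete proofs are in Appendices~\ref{app:main}--\ref{app:second}.

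\subsection{Related Work}

The model, the algorithm and Theorem~\ref{thm:main} are due to ALA, and theirs is the only earlier proof of that theorem that we know. It builds on the leave-one-out method of \citet{AFWZ} and on the single-network analysis of \citet{JKL}. More recently, \citet{LWW} proved exact recovery for one degree-corrected network at logarithmic degree, allowing unbalanced communities, by local laws and a leave-one-out argument. \citet{PA} studied a multilayer model with mixed memberships.

Our method comes from a different line of work. Expanding an eigenvector in a Neumann series, and bounding each term by a high moment whose order is adapted to the term, is an idea of \citet{EKYY}. It was developed for blockmodels and low-rank matrices by \citet{EBW}, \citet{CTP} and \citet{MSC}; see \citet{MZ} and \citet{YL} for other entrywise estimates on powers of a noise matrix. Sorting the steps of a walk by whether they reach a new vertex goes back at least to \citet{FK}. The bounds of \citet{EBW} and \citet{MSC} pay a factor $(\log n)^{\xi}$, $\xi>1$, for each power of the noise. They therefore need degrees above $\log^2 n$, which is more than ALA assume. Our version of the count pays $\sqrt{\log n}$, and it measures each row relative to its own degree parameter.

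The passage from a uniform row bound to perfect clustering is standard; see \citet{LSTAP}, and see \citet{LR} for approximate $K$-means and spherical normalization. We include the few lines that we need.

\subsection{Notation}

For a matrix $\bM$ we write $\bM_{i\cdot}$ for its $i$th row and $\sigma_j(\bM)$ for its $j$th largest singular value. The symbols $\|\bM\|$, $\|\bM\|_F$, $\|\bM\|_{2,\infty}$, $\|\bM\|_{\infty\to\infty}$ and $\|\bM\|_{\max}$ denote the spectral norm, the Frobenius norm, the largest Euclidean row norm, the largest absolute row sum and the largest absolute entry. We use freely that $\|\bM\bN\|_{2,\infty}\le\|\bM\|_{2,\infty}\|\bN\|$, that $\|\bM\|\le\|\bM\|_F\le\sqrt n\|\bM\|_{2,\infty}$ if $\bM$ has $n$ rows, and that no eigenvalue of a square matrix exceeds $\|\bM\|_{\infty\to\infty}$ in modulus. Weyl's inequality is the bound $|\sigma_j(\bM+\bN)-\sigma_j(\bM)|\le\|\bN\|$. We put $[n]=\{1,\dots,n\}$ and assume $n\ge2$. In the proofs, constants hidden in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on the constant $a$ of Assumption~\ref{ass:reg}.

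\section{The Multilayer Degree-Corrected SBM}\label{sec:model}

\begin{definition}
Let $z:[n]\to[K]$ assign the vertices to communities, and let $\bZ\in\{0,1\}^{n\times K}$ have entries $\bZ_{ir}=\mathbb I\{z(i)=r\}$. For each layer $l\in[L]$, let $\theta\lay\in\R^n$ have positive entries, put $\bT\lay=\mathrm{diag}(\theta\lay)$, and let $\bB\lay$ be a symmetric nonnegative $K\times K$ matrix such that
\[
\bP\lay=\bT\lay\bZ\bB\lay\bZ^\top\bT\lay\in[0,1]^{n\times n}.
\]
We observe symmetric matrices $\bA^{(1)},\dots,\bA^{(L)}$ whose entries $\bA\lay_{ij}\sim\mathrm{Bernoulli}(\bP\lay_{ij})$, for $i\le j$ and $l\in[L]$, are independent.
\end{definition}

\subsection{The DC-MASE Algorithm}

Fix $\eps\ge0$. In the full-rank setting of the main theorem, the algorithm is as follows.
\begin{enumerate}
\item For each $l$, let the diagonal matrix $\Lhat\lay$ hold the $K$ eigenvalues of $\bA\lay$ of largest modulus, with orthonormal eigenvectors $\uhat\lay$. Set $\xhat\lay=\uhat\lay|\Lhat\lay|^{1/2}$. Rescale each nonzero row of $\xhat\lay$ to unit length, and call the result $\yhat\lay$.
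\item Let $\uhat\in\R^{n\times K}$ hold the top $K$ left singular vectors of $\ycal=[\yhat^{(1)},\dots,\yhat^{(L)}]$.
\item Apply $(1+\eps)$ $K$-means to the rows of $\uhat$. That is, find centers $\nu_1,\dots,\nu_K$ and labels $\zhat$, with each row assigned to a nearest center, such that $\sum_i\|\uhat_{i\cdot}-\nu_{\zhat(i)}\|^2$ is at most $1+\eps$ times its minimum over all centers and labels.
\end{enumerate}
ALA also use assignment to a nearest center, in Step 3 of the proof of their Theorem 3.1. Any approximate solution can be brought to this form without raising its cost. The misclustering error is
\[
\ell(\zhat,z)=\min_{\pi}\frac1n\sum_{i=1}^n\mathbb I\{\zhat(i)\ne\pi(z(i))\},
\]
where $\pi$ ranges over the permutations of $[K]$.

\section{Main Results}\label{sec:main}

We begin with the two assumptions of ALA, giving a name to the constant implicit in the first. Let $\mathcal C(r)=z^{-1}(r)$ and $n_r=|\mathcal C(r)|$, with extreme values $n_{\min}$ and $n_{\max}$.

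\begin{assumption}[Regularity]\label{ass:reg}
There is a constant $a\ge1$ such that, for all $r\in[K]$ and $l\in[L]$,
\[
\frac1a\le\frac{Kn_r}{n}\le a,\qquad
\frac1a\le\frac{K\|\theta\lay_{\mathcal C(r)}\|^2}{\|\theta\lay\|^2}\le a,\qquad
\|\bB\lay\|\le aK.
\]
Each $\bB\lay$ has unit diagonal and satisfies $\sigma_K(\bB\lay)\ge\lambda_l$ for some $\lambda_l\in(0,1)$.
\end{assumption}

Write $\bar\lambda=\frac1L\sum_l\lambda_l$ and $\kappa_l=\theta\lay_{\max}/\theta\lay_{\min}$.

\begin{assumption}[Signal strength]\label{ass:signal}
For a sufficiently large constant $C$, every layer satisfies
\[
C\,\kappa_l\,\frac{K^8\,\theta\lay_{\max}\|\theta\lay\|_1\log n}{\lambda_l^2\|\theta\lay\|^4}\le\bar\lambda,
\qquad \kappa_l\le\sqrt{\frac{n}{\log n}},
\qquad \theta\lay_{\min}\|\theta\lay\|_1\gtrsim\log n.
\]
\end{assumption}

As in the proofs of ALA, ``sufficiently large'' is relative to $a$ and $\eps$. We need only one consequence of this assumption. Define
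\[
s_l=\frac{\lambda_l^2\|\theta\lay\|^2}{K^4\kappa_l},\qquad S=\frac{\bar\lambda}{K^2}\min_l s_l .
\]
Since $\theta\lay_{\max}\|\theta\lay\|_1\ge\|\theta\lay\|^2$, the first inequality of Assumption~\ref{ass:signal} gives
\begin{equation}\label{eq:S}
S\ge CK^2\log n\ge C\log n.
\end{equation}

\subsection{Misclustering Error Rate and Perfect Clustering}

\begin{theorem}[ALA, Theorem 3.1]\label{thm:main}
Let Assumptions~\ref{ass:reg} and~\ref{ass:signal} hold, let $L\lesssim n^5$, and put
\[
\mathrm{err}^{(i)}_{\mathrm{ave}}=\frac1L\sum_l\frac{\|\theta\lay\|_3^3}{\theta\lay_i\|\theta\lay\|^4\lambda_l},\qquad
\mathrm{err}^{(i)}_{\max}=\max_l\frac{\theta\lay_{\max}}{\theta\lay_i\|\theta\lay\|^2\lambda_l^{1/2}}.
\]
Then, for a constant $c>0$,
\[
\E\,\ell(\zhat,z)\le\frac{2K}{n}\sum_{i=1}^n\exp\bigg(-cL\min\bigg\{\frac{\bar\lambda^2}{K^4\,\mathrm{err}^{(i)}_{\mathrm{ave}}},\frac{\bar\lambda}{K^2\,\mathrm{err}^{(i)}_{\max}}\bigg\}\bigg)+O(n^{-10}).
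\]
\end{theorem}

We prove the stronger statement $\p(\ell(\zhat,z)>0)=O(n^{-10})$. The next remark explains why this is the natural target.

\begin{remark}\label{rem:floor}
By \eqref{eq:S}, $\kappa_l/\|\theta\lay\|^2\le\bar\lambda\lambda_l^2/(CK^8\log n)$. Together with $\|\theta\|_3^3\le\theta_{\max}\|\theta\|^2$, this gives
\[
\mathrm{err}^{(i)}_{\mathrm{ave}}\le\frac{\bar\lambda^2}{CK^8\log n},\qquad
\mathrm{err}^{(i)}_{\max}\le\frac{\bar\lambda}{CK^8\log n}.
\]
The first term in Theorem~\ref{thm:main} is thus at most $2Kn^{-cCLK^4}$, and the second term absorbs it once $cC\ge11$.
\end{remark}

Because of the additive term, the bound in Theorem~\ref{thm:main} never falls below order $n^{-10}$. The same ingredients yield a bound that keeps improving with $L$.

\begin{theorem}[Perfect clustering]\label{thm:exp}
Let Assumption~\ref{ass:reg} hold. There are constants $C,c>0$, depending only on $a$ and $\eps$, such that if $S\ge C\log n$ then, for every $L\ge1$,
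\[
\p\big(\ell(\zhat,z)>0\big)\le e^{-cLS}.
\]
\end{theorem}

For example, if $K$ is fixed, all $\theta_i\lay$ are of order $\sqrt{\rho_n}$ and all $\lambda_l$ equal $\lambda$, then $LS$ is of order $Ln\rho_n\lambda^3$. This is the exponent that ALA obtain in this case from their Corollary 3.1. Theorem~\ref{thm:exp} also shows that the extra signal condition in their perfect clustering result (their Theorem 3.2) can be dropped.

\subsection{Overview of the Proof of Theorem~\ref{thm:main}}

By Remark~\ref{rem:floor} we should aim for exact recovery. For that purpose uniform error bounds suffice, and no cancellation between layers is required. The proof has three steps.

\textbf{Step 1: Powers of the noise.} Conjugate the noise of a layer by its degree matrix, to get $\bH=\bT^{-1}(\bA-\bP)\bT$. A count of walks bounds the entries of $\bH^k\bZ$ for all $k$, and also bounds $\|\bA-\bP\|$. The conjugation makes the resulting row errors proportional to $\theta_i$, which is what the normalization step needs.

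\textbf{Step 2: First stage.} The eigenvalue equation gives the exact identity
\[
\bT^{-1}\xhat=\bZ\bM+\sum_{k\ge1}\bH^k\bZ\bM\Lhat^{-k}
\]
for a \emph{random} $K\times K$ matrix $\bM$. We never compare $\bM$ with a population quantity. Clustering requires only that $\bZ\bM$ be constant on communities and that $\bM$ be well conditioned, and the latter follows from the orthonormality of the sample eigenvectors. This removes the orthogonal alignments and the separate treatment of positive and negative eigenvalues.

\textbf{Step 3: Second stage.} The same device applies to the singular value equation of $\ycal$. The rows of $\uhat$ lie close to $K$ random but well separated points, so $K$-means makes no error.

\section{Discussion}\label{sec:disc}

Under the assumptions of ALA, each layer's normalized embedding is already uniformly accurate on the scale that the second stage requires, and this alone proves their main theorem. The exponential gain in $L$ then comes from the independence of the layers. Our argument does not reproduce their asymptotic expansions, which describe the fluctuations of individual rows and are of interest in their own right. Expansions of that kind may well be needed when the layers are too weak for uniform accuracy and errors must cancel across layers.

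\appendix

\section{Proof Ingredients and Proofs of Theorems~\ref{thm:main} and~\ref{thm:exp}}\label{app:main}

Assumption~\ref{ass:reg} is in force from now on. We state three lemmas and deduce both theorems from them. The lemmas are proved in Appendices~\ref{app:noise}, \ref{app:first} and~\ref{app:second}. In statements about a single layer we omit the index $l$.

\subsection{Powers of the Noise}

For one layer, define
\[
\bE=\bA-\bP,\qquad \bH=\bT^{-1}\bE\bT,\qquad D=aK\|\theta\|^2,\qquad
\tau=\max\Big\{\|\bE\|,\ \sup_{k\ge1}\|\bH^k\bZ\|_{\max}^{1/k}\Big\}.
\]

\begin{lemma}[Noise bound]\label{lem:noise}
If $m\ge\log n$ is an integer and $4\kappa m\le D$, then $\p\big(\tau>81\sqrt{D\kappa m}\big)\le e^{-m}$.
\end{lemma}

\subsection{First Stage Characterization}

\begin{lemma}[Stage I]\label{lem:first}
There is $c_1>0$, depending only on $a$, with the following property. For every realization of $\bA$ there is a $K\times K$ matrix $\bN$ such that, with $\xi=\|\yhat-\bZ\bN\|_{2,\infty}$,
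\[
\sigma_K(\bN)^2\ge\frac{c_1\lambda}{K},\qquad \xi\le2,\qquad \xi\lesssim\frac{K^{3/2}\tau}{\lambda\|\theta\|^2}.
\]
\end{lemma}

\begin{corollary}\label{cor:tail}
There is $C_1$, depending only on $a$, such that $\p(\xi^2>C_1m/s)\le e^{-m}$ for every integer $m\ge\log n$.
\end{corollary}

\begin{proof}
If $4\kappa m\le D$, the two lemmas give $\xi^2\lesssim K^3D\kappa m/(\lambda^2\|\theta\|^4)=am/s$ with probability at least $1-e^{-m}$. Otherwise $m/s>aK^5/(4\lambda^2)\ge1/4$, and then $\xi^2\le4\le16m/s$ always.
\end{proof}

\subsection{Second Stage Characterization}

\begin{lemma}[Stage II]\label{lem:second}
Let $c_0=(25a^{3/2}\sqrt{1+\eps})^{-1}$. If some $\ncal\in\R^{K\times KL}$ of rank $K$ satisfies
\[
\|\ycal-\bZ\ncal\|_{2,\infty}\le c_0\,\sigma_K(\ncal)/\sqrt K,
\]
then $\ell(\zhat,z)=0$.
\end{lemma}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:exp}}

Take $\bN\lay$ and $\xi_l$ from Lemma~\ref{lem:first}, and put $\ncal=[\bN^{(1)},\dots,\bN^{(L)}]$. Since $\ncal\ncal^\top=\sum_l\bN\lay(\bN\lay)^\top$, we have $\sigma_K(\ncal)^2\ge c_1L\bar\lambda/K$. Moreover $\|\ycal-\bZ\ncal\|_{2,\infty}^2\le\sum_l\xi_l^2$. With $c_2=c_0^2c_1$, Lemma~\ref{lem:second} therefore shows that
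\begin{equation}\label{eq:key}
\sum_{l=1}^L\xi_l^2\le\frac{c_2L\bar\lambda}{K^2}\quad\Longrightarrow\quad\ell(\zhat,z)=0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Corollary~\ref{cor:tail} to every layer with $m=\lceil15\log n\rceil\le17\log n$. By \eqref{eq:S}, outside an event of probability $Ln^{-15}$ we have
\[
\xi_l^2\le\frac{17C_1\log n}{s_l}\le\frac{17C_1}{C}\cdot\frac{\bar\lambda}{K^2}\qquad\text{for all }l .
\]
If $C\ge17C_1/c_2$, then \eqref{eq:key} applies. Hence $\E\,\ell(\zhat,z)\le\p(\ell(\zhat,z)>0)\le Ln^{-15}=O(n^{-10})$, which gives the stated bound for any $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
The variables $\zeta_l=s_l\xi_l^2/C_1$ are independent, because each depends on one layer. Let $m_0=\lceil\log n\rceil\le3\log n$. By Corollary~\ref{cor:tail},
\[
\E\,e^{\zeta_l/2}\le e^{m_0/2}+\sum_{m\ge m_0}e^{(m+1)/2}e^{-m}\le e^{m_0/2}+3\le e^{2m_0}\le n^6 .
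\]
By \eqref{eq:key}, an error forces $\sum_l\zeta_l>c_2LS/C_1$. Markov's inequality bounds the probability of this by $n^{6L}e^{-c_2LS/(2C_1)}$. That is at most $e^{-c_2LS/(4C_1)}$ when $S\ge(24C_1/c_2)\log n$.
\end{proof}

\section{Proof of the Noise Bound (Lemma~\ref{lem:noise})}\label{app:noise}

We have $\bH_{uv}=\bE_{uv}\theta_v/\theta_u$. The entries of $\bE$ are centered and independent up to symmetry, and
\begin{equation}\label{eq:facts}
\E|\bE_{uv}|^j\le\bP_{uv}\le1\quad(j\ge2),\qquad
\frac{\theta_v}{\theta_u}\le\kappa,\qquad
\sum_v\bP_{uv}\frac{\theta_v}{\theta_u}=\sum_v\bB_{z(u)z(v)}\theta_v^2\le D .
\end{equation}

\noindent\textbf{Step 1: Counting walks.} Fix $i\in[n]$, $x\in[-1,1]^n$, $k\ge1$ and an even $p\ge2$. Put $q=pk$ and suppose that $\kappa q\le D$. We claim that
\begin{equation}\label{eq:moment}
\E\,(\bH^kx)_i^p\le\big(2\sqrt{D\kappa q}\big)^q .
\end{equation}
Expand $(\bH^kx)_i^p$ as a sum over $p$-tuples of walks of length $k$ starting at $i$. Each step $u\to v$ contributes the factor $\bH_{uv}$, and each walk contributes one entry of $x$. List the $q$ steps in order, one walk after another. Call a step \emph{new} if its endpoint is neither $i$ nor the endpoint of an earlier step. The unordered pair $\{u,v\}$ of a new step has not been used before, so distinct new steps use distinct pairs.

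A term has mean zero unless every pair that it uses, loops included, is used at least twice. A term with nonzero mean thus has $j\le q/2$ new steps. By independence and \eqref{eq:facts}, its mean is at most
\[
\kappa^{q-j}\prod_{\text{new steps }u\to v}\bP_{uv}\frac{\theta_v}{\theta_u}
\]
in absolute value. Fix the positions of the new steps, and sum this bound over the endpoints, from the last step back to the first. The starting point of each step is determined by the earlier steps. A new step contributes at most $D$, by \eqref{eq:facts}. Any other step has at most $j+1\le q$ possible endpoints, so it contributes at most $\kappa q$. The sum is therefore at most
\[
D^j(\kappa q)^{q-j}\le(D\kappa q)^{q/2},
\]
where we used $j\le q/2$ and $\kappa q\le D$. There are at most $2^q$ choices for the positions of the new steps, and \eqref{eq:moment} follows.

\medskip\noindent\textbf{Step 2: Powers up to $m$.} Let $b=4e^2\sqrt{D\kappa m}$. For $k\in[m]$ choose $p=2\lceil m/k\rceil$, so that $2m\le q\le4m$ and $\kappa q\le D$. Markov's inequality and \eqref{eq:moment} give
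\[
\p\big(|(\bH^kx)_i|>b^k\big)\le\big(2\sqrt{D\kappa q}/b\big)^q\le e^{-2q}\le e^{-4m}.
\]
Take a union bound over $i\in[n]$, over $k\in[m]$, and over $x$ among the $K$ columns of $\bZ$ and the $n$ coordinate vectors. There are at most $2mn^2\le e^{3m}$ cases. So with probability at least $1-e^{-m}$,
\[
\|\bH^k\bZ\|_{\max}\le b^k\quad(0\le k\le m),\qquad
\|\bH^m\|_{\infty\to\infty}\le nb^m\le(eb)^m .
\]

\noindent\textbf{Step 3: All powers.} On this event, write any $k\ge1$ as $k=jm+k'$ with $0\le k'<m$. Then
\[
\|\bH^k\bZ\|_{\max}\le\|\bH^m\|_{\infty\to\infty}^{\,j}\,\|\bH^{k'}\bZ\|_{\max}\le(eb)^k .
\]
The symmetric matrix $\bE$ is similar to $\bH$, so also $\|\bE\|^m\le\|\bH^m\|_{\infty\to\infty}\le(eb)^m$. Hence $\tau\le eb\le81\sqrt{D\kappa m}$. \qed

\section{Proof of First Stage Characterization (Lemma~\ref{lem:first})}\label{app:first}

Here $\uhat$ stands for $\uhat\lay$. Put $t=\|\theta\|/\sqrt K$ and $\mu=\lambda t^2/a$. The bound on $\xi$ that we must prove is $\xi\lesssim\sqrt K\tau/\mu$. If $\tau>\mu/4$, take $\bN=\mathbf I_K$; then $\xi\le2\le8\tau/\mu$ and we are done. Assume from now on that $\tau\le\mu/4$.

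The columns of $\bT\bZ$ are orthogonal, with squared lengths in $[t^2/a,at^2]$. Hence $\sigma_K(\bP)\ge\mu$ and $\|\bP\|\le a^2Kt^2$. By Weyl's inequality,
\[
\widehat\mu:=\sigma_K(\bA)\ge\tfrac34\mu\ge3\tau,\qquad \|\bA\|\lesssim Kt^2 .
\]

\noindent\textbf{Step 1: The matrix $\bM$.} The equation $(\bP+\bE)\uhat=\uhat\Lhat$ can be written as
\begin{equation}\label{eq:eig}
\uhat=\bT\bZ\bG+\bE\uhat\Lhat^{-1},\qquad \bG:=\bB\bZ^\top\bT\uhat\Lhat^{-1}.
\end{equation}
The matrix $\uhat$ has orthonormal columns, and $\|\bE\uhat\Lhat^{-1}\|\le1/3$. So all $K$ singular values of $\bT\bZ\bG$ lie in $[2/3,4/3]$, and all singular values of $\bG$ are $\asymp1/t$. For $\bM=\bG|\Lhat|^{1/2}$ and $k\ge1$ it follows that
\begin{equation}\label{eq:M}
\sigma_K(\bM)\gtrsim\frac{\sqrt{\widehat\mu}}{t}\gtrsim\sqrt\lambda,\qquad
\|\bM\|\lesssim\sqrt K,\qquad
\|\bM\Lhat^{-k}\|\le\|\bG\|\,\widehat\mu^{1/2-k}\lesssim\frac{\sigma_K(\bM)}{\widehat\mu^{k}} .
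\end{equation}

\noindent\textbf{Step 2: The series.} Substitute \eqref{eq:eig} into itself repeatedly. The remainder $\bE^j\uhat\Lhat^{-j}$ has norm at most $3^{-j}$, so $\uhat=\sum_{k\ge0}\bE^k\bT\bZ\bG\Lhat^{-k}$. Since $\bE^k\bT=\bT\bH^k$,
\[
\bT^{-1}\xhat=\bZ\bM+\sum_{k\ge1}\bH^k\bZ\bM\Lhat^{-k}.
\]
The definition of $\tau$ gives $\|\bH^k\bZ\|_{2,\infty}\le\sqrt K\tau^k$. By \eqref{eq:M}, every vertex $i$ therefore satisfies
\begin{equation}\label{eq:row}
\big\|\theta_i^{-1}\xhat_{i\cdot}-\bM_{z(i)\cdot}\big\|\lesssim\sqrt K\,\sigma_K(\bM)\sum_{k\ge1}(\tau/\widehat\mu)^k\lesssim\frac{\sqrt K\tau}{\mu}\,\sigma_K(\bM).
\end{equation}

\noindent\textbf{Step 3: Normalization.} Let $\bN$ be $\bM$ with its rows rescaled to unit length, so that $\xi\le2$. Every row of $\bM$ has length between $\sigma_K(\bM)$ and $\|\bM\|$. The upper bound and \eqref{eq:M} give $\sigma_K(\bN)\ge\sigma_K(\bM)/\|\bM\|\gtrsim\sqrt{\lambda/K}$. For $y\ne0$, the triangle inequality gives
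\[
\bigg\|\frac{x}{\|x\|}-\frac{y}{\|y\|}\bigg\|\le\frac{2\|x-y\|}{\|y\|},
\]
where $x/\|x\|$ is read as $0$ if $x=0$. Take $x=\theta_i^{-1}\xhat_{i\cdot}$ and $y=\bM_{z(i)\cdot}$. Since $\|y\|\ge\sigma_K(\bM)$, the bound \eqref{eq:row} yields $\xi\lesssim\sqrt K\tau/\mu$. \qed

\section{Proof of Second Stage Characterization (Lemma~\ref{lem:second})}\label{app:second}

\noindent\textbf{Step 1: The rows of $\uhat$.} Put
\[
\Delta=\ycal-\bZ\ncal,\qquad \sigma=\sqrt{n_{\min}}\,\sigma_K(\ncal),\qquad \eta=\sqrt a\,c_0=\frac{1}{25a\sqrt{1+\eps}} .
\]
Since $n/K\le an_{\min}$, the hypothesis gives $\|\Delta\|\le\sqrt n\|\Delta\|_{2,\infty}\le\eta\sigma$. Also $\sigma_K(\bZ\ncal)\ge\sigma$, so $\sigma_K(\ycal)\ge\sigma/2$ by Weyl's inequality. Let $\widehat\Sigma$ and $\vhat$ hold the top $K$ singular values and right singular vectors of $\ycal$. Then
\[
\uhat=\ycal\vhat\widehat\Sigma^{-1}=\bZ\bG+\bF,\qquad
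\bG:=\ncal\vhat\widehat\Sigma^{-1},\qquad \bF:=\Delta\vhat\widehat\Sigma^{-1}.
\]
Here $\|\bF\|_{2,\infty}\le2\eta/\sqrt n$, and so $\|\bF\|_F\le2\eta\le1/2$. As $\uhat$ has orthonormal columns, $\sigma_K(\bZ\bG)\ge1/2$. Hence the square matrix $\bG$ has $\sigma_K(\bG)\ge1/(2\sqrt{n_{\max}})$, and any two of its rows are at least this far apart.

\medskip\noindent\textbf{Step 2: $K$-means.} Let $\rho=2\eta\sqrt{(1+\eps)/n_{\min}}$. Then $\|\bF\|_{2,\infty}\le\rho$. Since $n_{\max}\le a^2n_{\min}$, we also have $6\rho\le12/(25\sqrt{n_{\max}})$, so the rows of $\bG$ are more than $6\rho$ apart.

The labels $z$ with centers $\bG_{r\cdot}$ have cost $\|\bF\|_F^2$. The returned solution thus has cost at most $4(1+\eps)\eta^2=n_{\min}\rho^2$. Consequently each community $r$ contains a vertex whose row lies within $\rho$ of its assigned center. Call that center $\nu_{\pi(r)}$; it satisfies $\|\nu_{\pi(r)}-\bG_{r\cdot}\|\le2\rho$. By the separation of the rows of $\bG$, the map $\pi$ is injective, and so it is a permutation of $[K]$.

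Finally, let $i$ be any vertex of community $r$. Its row $\uhat_{i\cdot}$ is within $3\rho$ of $\nu_{\pi(r)}$, and it is more than $6\rho-\rho-2\rho=3\rho$ away from every other center. Hence $\zhat(i)=\pi(z(i))$ for all $i$. \qed

\end{document}
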